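# A short proof of the stochastic telegraph limit of the six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Gorin showed that, when corners are rare, the exponential height function $q^H$ of the stochastic six-vertex model converges to a solution of the telegraph equation, and its fluctuations converge to a solution of a stochastic telegraph equation. The hard step in the known proofs is the convergence of a martingale variance that is quadratic in the discrete gradient of $q^H$. We remove this step with an exact one-vertex identity: the variance is a *linear* expression in $q^{2H}$. The result is a short, self-contained proof. It applies to all Lipschitz boundary profiles, and it gives a rate of convergence and convergence in the uniform topology.

## 1. The theorem

### The model

Fix $b_1,b_2\in(0,1)$, and put $p_k=1-b_k$ and $q=b_2/b_1$. For $s=(i,j)\in\mathbb Z_{\ge0}^2$ write
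$$s^+=(i+1,j+1),\qquad \nabla_1F(s)=F(i+1,j)-F(s),\qquad \nabla_2F(s)=F(i,j+1)-F(s).$$

The height function $H:\mathbb Z_{\ge0}^2\to\mathbb Z$ of the stochastic six-vertex model [GS, BCG] satisfies $\nabla_1H\in\{-1,0\}$ and $\nabla_2H\in\{0,1\}$. Its values on the axes are deterministic. The values $H(s^+)$ are sampled one at a time, in a fixed order along which $i+j$ is nondecreasing, by the following rule.

| Paths entering the vertex | $(\nabla_1H(s),\nabla_2H(s))$ | $H(s^+)-H(s)$ |
|---|---|---|
| none | $(0,0)$ | $0$ |
| from below only | $(-1,0)$ | $-1$ with probability $b_2$, otherwise $0$ |
| from the left only | $(0,1)$ | $1$ with probability $b_1$, otherwise $0$ |
| both | $(-1,1)$ | $0$ |

Let $\mathbb E_s$ denote expectation given everything sampled before $H(s^+)$. We extend $H$ to real arguments bilinearly.

Fix distinct $\beta_1,\beta_2>0$ and a rectangle $Q=[0,a_1]\times[0,a_2]$. Let $L\to\infty$, with
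$$b_k=e^{-\beta_k/L},\qquad \gamma=\beta_1-\beta_2,\qquad q=e^{\gamma/L}.$$
For $z=(x,y)\in Q$ put
$$Z_L(z)=q^{H(Lz)},\qquad U_L=\sqrt L\,(Z_L-\mathbb EZ_L).$$

### The equations

For $f\in C(Q)$ define
$$I_{12}f(z)=f(x,y)-f(x,0)-f(0,y)+f(0,0),$$
$$I_1f(z)=\int_0^y\big(f(x,t)-f(0,t)\big)\,dt,\qquad I_2f(z)=\int_0^x\big(f(t,y)-f(t,0)\big)\,dt.$$
For smooth $f$, these are the integrals of $f_{xy}$, $f_x$ and $f_y$ over $[0,z]=[0,x]\times[0,y]$. Set
$$\mathcal A=I_{12}+\beta_2I_1+\beta_1I_2.$$

As in [BG, Section 4.1 and Remark 6.3], we read equations in integrated form. The telegraph equation $\Phi_{xy}+\beta_2\Phi_x+\beta_1\Phi_y=0$ means $\mathcal A\Phi=0$. For a bounded function $D\ge0$ and white noise $\eta$, the stochastic telegraph equation
$$\phi_{xy}+\beta_2\phi_x+\beta_1\phi_y=\sqrt D\,\eta,\qquad \phi=0\text{ on the axes},\tag{1}$$
means $\mathcal A\phi=B$. Here $B(z)=\int_{[0,z]}\sqrt D\,d\eta$ is the continuous centered Gaussian field with covariance $\int_{[0,z\wedge z']}D$, and $\wedge$ is the coordinatewise minimum. Both equations have unique continuous solutions with given boundary values, by Lemma 2 below.

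**Theorem.** *Suppose that $L^{-1}H(Lx,0)\to\chi(x)$ on $[0,a_1]$ and $L^{-1}H(0,Ly)\to\psi(y)$ on $[0,a_2]$, with uniform error at most $\delta_L\to0$. Put $r_L=\delta_L+L^{-1/2}$. Let $\Phi$ solve the telegraph equation with $\Phi(x,0)=e^{\gamma\chi(x)}$ and $\Phi(0,y)=e^{\gamma\psi(y)}$.*

**(a)** *The function $\Phi$ is positive and Lipschitz, and $L^{-1}H(Lz)\to\gamma^{-1}\log\Phi(z)$ uniformly on $Q$, in probability.*

**(b)** *The function*
$$D=(\beta_1+\beta_2)\Phi_x\Phi_y+(\beta_2-\beta_1)\beta_2\,\Phi\Phi_x-(\beta_2-\beta_1)\beta_1\,\Phi\Phi_y$$
*is nonnegative almost everywhere, and $U_L$ converges in finite-dimensional distributions to the solution $\phi$ of (1). More precisely, for fixed $z_1,\dots,z_n\in Q$ and $\theta_1,\dots,\theta_n\in\mathbb R$,*
$$\mathbb E\exp\sum_k\theta_kU_L(z_k)=\mathbb E\exp\sum_k\theta_k\phi(z_k)+O(r_L).\tag{2}$$

**(c)** *Moreover, $U_L\to\phi$ in distribution in $C(Q)$.*

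The profiles $\chi,\psi$ are automatically monotone and 1-Lipschitz. No further regularity is assumed.

### Previous results

Borodin and Gorin [BG, Theorems 5.1 and 6.1] proved (a), and proved the finite-dimensional convergence for piecewise $C^1$ profiles. That convergence was a conjecture in the first version of [BG]. It was first proved by Shen and Tsai [ST], who allowed all Lipschitz profiles. Lin [L] treated higher spin models and obtained (c) for piecewise $C^1$ profiles.

All three proofs start from the four point relation of [BG] or its higher spin version. They solve a discrete telegraph equation using a discrete Riemann function, given by a contour integral, and take the limit of that function. They must then find the limit of a martingale variance containing the product $\nabla_1q^H\,\nabla_2q^H$. This is the main difficulty, because the rescaled factors converge only weakly.

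- In [BG] and [L], the domain is cut into blocks of side $\theta L$. Path crossings in each block are counted, with an error controlled by the number of corners. Then $L\to\infty$ and $\theta\to0$.
- In [ST], the gradients are expanded using derivatives of the Riemann function, and decorrelation is proved by moment computations.

### What is new

The new ingredient is the second identity of Lemma 1. It makes the convergence of the variance a direct consequence of the law of large numbers, so no block decomposition, crossing count or decorrelation estimate is needed. We also replace sums by integrals at the outset. This costs $O(1/L)$, which is below the fluctuation scale, so we need neither a discrete solution theory nor a formula for the Riemann function. To my knowledge, the identity and the rate (2) are new.

The first identity of Lemma 1 and the martingale strategy come from [BG] and [ST]. Those papers also integrate by parts in the terms that are linear in the gradient. Our identity is motivated by the classical null-form identity for wave operators: if $\mathcal L=\partial_{xy}+\beta_2\partial_x+\beta_1\partial_y$ and $\mathcal L\Phi=0$, then $2\Phi_x\Phi_y=\mathcal L(\Phi^2)$. Other local relations for higher $q$-moments were found by Bufetov and Korotkikh [BK], who used them to derive exact formulas.

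No result from these papers is used below.

## 2. Two identities at one vertex

Let $Z=q^H$ and $W=q^{2H}$, and put
$$c=\frac{b_1p_2+b_2p_1}{b_1+b_2}=1-\frac{2b_1b_2}{b_1+b_2}.$$
Define
$$\xi_s=\big(\nabla_1\nabla_2+p_2\nabla_1+p_1\nabla_2\big)Z(s),\qquad 
\zeta_s=\big(c\,\nabla_1\nabla_2+p_2^2\,\nabla_1+p_1^2\,\nabla_2\big)W(s).$$

**Lemma 1.** *For all $b_1,b_2\in(0,1)$,*
$$\mathbb E_s\xi_s=0\qquad\text{and}\qquad \mathbb E_s\xi_s^2=\mathbb E_s\zeta_s.$$

*Proof.* By homogeneity we may take $H(s)=0$. Let $F=t^H$ with $t>0$. Then $\nabla_1F=t^{-1}-1$ if a path enters from below, and $\nabla_2F=t-1$ if a path enters from the left. Otherwise these differences vanish. In the four rows of the table, $\mathbb E_s\nabla_1\nabla_2F$ equals, respectively,
$$0,\qquad -p_2\nabla_1F,\qquad -p_1\nabla_2F,\qquad -\nabla_1F-\nabla_2F.$$

Take $t=q$. In the first three rows $\mathbb E_s\xi_s=0$ at once, and in the fourth $\mathbb E_s\xi_s=-b_2(q^{-1}-1)-b_1(q-1)=0$. Hence $\xi_s=Z(s^+)-\mathbb E_sZ(s^+)$, and the four values of $\mathbb E_s\xi_s^2$ are
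$$0,\qquad p_2b_2(q^{-1}-1)^2,\qquad p_1b_1(q-1)^2,\qquad 0.$$

Take $t=q^2$. The four values of $\mathbb E_s\zeta_s$ are
$$0,\qquad p_2(p_2-c)(q^{-2}-1),\qquad p_1(p_1-c)(q^2-1),\qquad (p_2^2-c)(q^{-2}-1)+(p_1^2-c)(q^2-1).$$
The two lists agree, because
$$p_2-c=b_2\,\frac{q^{-1}-1}{q^{-1}+1},\qquad p_1-c=b_1\,\frac{q-1}{q+1},\qquad p_k^2-c=b_k^2\Big(1-\frac2{b_1+b_2}\Big),$$
and $b_2^2(q^{-2}-1)+b_1^2(q^2-1)=0$. ∎

## 3. Two standard facts

The first is Picard iteration, and the second is the martingale central limit theorem for bounded increments. We include the proofs for completeness.

Constants $C$ and implied constants are deterministic, and do not depend on $L$, $z$ or $s$. We write $\|\cdot\|_2$ for the norm of $L^2(\mathbb P)$. Let $C_0\subset C(Q)$ be the subspace of functions vanishing on the axes. Note that $\mathcal A$ is a bounded map from $C(Q)$ to $C_0$.

**Lemma 2.** *The map $\mathcal A:C_0\to C_0$ has a bounded inverse. For $g\in C_0$, the equation $\mathcal Af=g$ has a unique continuous solution with prescribed continuous values on the axes. There are signed measures $\mu_z$ on $Q$, of total variation at most $C$, such that every $f\in C(Q)$ satisfies*
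$$\Big|f(z)-\int\mathcal Af\,d\mu_z\Big|\le C\max_{\rm axes}|f|.\tag{3}$$

*Proof.* On $C_0$ we have $\mathcal A=1+K$, where
$$Kf(x,y)=\beta_2\int_0^yf(x,t)\,dt+\beta_1\int_0^xf(t,y)\,dt.$$
The operator $K$ is positive on $C(Q)$ and preserves $C_0$. The function $\rho=e^{2(\beta_1+\beta_2)(x+y)}\ge1$ satisfies $K\rho\le\rho/2$, so $\|K^n\|\le2^{-n}\max_Q\rho$. Thus $T=\sum_{n\ge0}(-K)^n$ is bounded on $C(Q)$ and inverts $\mathcal A$ on $C_0$. Let $\mu_z$ be the measure representing the functional $g\mapsto Tg(z)$.

Given the values of $f$ on the axes, put $f_0(x,y)=f(x,0)+f(0,y)-f(0,0)$. Then $f-f_0\in C_0$, so $\mathcal Af=g$ is equivalent to $f=Tg+f_0-T\mathcal Af_0$. This gives existence, uniqueness and (3). ∎

**Lemma 3.** *Let $X=\sum_kX_k$ be a finite sum of martingale differences. Write $\mathbb E_k$ for expectation given the past before step $k$, and put $\langle X\rangle=\sum_k\mathbb E_kX_k^2$. Suppose that $|X_k|\le\varepsilon\le\kappa$ and $\langle X\rangle\le\kappa$, where $\varepsilon,\kappa$ are constants. Then, for every constant $v\in[0,\kappa]$,*
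$$\big|\mathbb Ee^X-e^{v/2}\big|\le C_\kappa\big(\varepsilon+\|\langle X\rangle-v\|_2\big).$$

*Proof.* For $\theta\in\{1,2\}$, Taylor's formula gives $\log\mathbb E_ke^{\theta X_k}=(\theta^2/2+O(\varepsilon))\,\mathbb E_kX_k^2$. Hence
$$\Gamma_\theta:=\sum_k\log\mathbb E_ke^{\theta X_k}=\tfrac{\theta^2}2\langle X\rangle+O(\varepsilon)$$
is bounded. Successive conditioning gives $\mathbb Ee^{\theta X-\Gamma_\theta}=1$. For $\theta=2$ this shows that $\|e^X\|_2\le C_\kappa$. For $\theta=1$ it shows that
$$\mathbb Ee^X-e^{v/2}=\mathbb E\big[e^X(1-e^{v/2-\Gamma_1})\big].$$
Now apply the Cauchy–Schwarz inequality. ∎

## 4. Proof of the theorem

### Step 1. Sum the two identities

The function $H$ is 1-Lipschitz in each variable, and $H(0,0)=O(L)$. So $Z_L$, $1/Z_L$ and the Lipschitz constant of $Z_L$ are at most $C$ on $Q$.

Let $\Lambda(z)=\{s\in\mathbb Z_{\ge0}^2:s^+\le Lz\}$, with the coordinatewise order. For $m,k\in\{1,2\}$, telescoping and comparing a Riemann sum with its integral give
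$$\sum_{\Lambda(z)}\nabla_1\nabla_2(Z^m)=I_{12}(Z_L^m)(z)+O(L^{-1}),\qquad 
\frac1L\sum_{\Lambda(z)}\nabla_k(Z^m)=I_k(Z_L^m)(z)+O(L^{-1}).$$
Also $Lp_k=\beta_k+O(L^{-1})$ and $Lc=\frac12(\beta_1+\beta_2)+O(L^{-1})$. Define
$$\mathcal B=\tfrac12(\beta_1+\beta_2)I_{12}+\beta_2^2I_1+\beta_1^2I_2,$$
$$M_L(z)=\sum_{s\in\Lambda(z)}\xi_s,\qquad V_L(z)=L\sum_{s\in\Lambda(z)}\mathbb E_s\xi_s^2,\qquad R_L(z)=L\sum_{s\in\Lambda(z)}(\zeta_s-\mathbb E_s\zeta_s).$$
Summing $\xi_s$ and $L\zeta_s$ over $\Lambda(z)$, and using Lemma 1, we obtain
$$\mathcal AZ_L=M_L+O(L^{-1}),\tag{4}$$
$$\mathcal B(Z_L^2)=V_L+R_L+O(L^{-1}).\tag{5}$$

Both $M_L$ and $R_L$ are sums of martingale differences, with
$$\xi_s=Z(s^+)-\mathbb E_sZ(s^+),\qquad L(\zeta_s-\mathbb E_s\zeta_s)=Lc\,\big(W(s^+)-\mathbb E_sW(s^+)\big).$$
Given the past, each of $Z(s^+)$ and $W(s^+)$ is either constant, or takes two values at distance $O(L^{-1})$, one of them with probability $O(L^{-1})$. Therefore
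$$|\xi_s|\le CL^{-1},\qquad \mathbb E_s\xi_s^2+L^2\,\mathbb E_s(\zeta_s-\mathbb E_s\zeta_s)^2\le CL^{-3}.\tag{6}$$
There are $O(L^2)$ terms, and martingale differences are orthogonal. Thus
$$0\le V_L\le C,\qquad \|M_L(z)\|_2+\|R_L(z)\|_2\le CL^{-1/2}.\tag{7}$$

### Step 2. The law of large numbers

The function $f=Z_L-\Phi$ is $O(\delta_L)$ on the axes, and $\mathcal Af=M_L+O(L^{-1})$ by (4). So (3), (7) and Minkowski's inequality give
$$\sup_{z\in Q}\|Z_L(z)-\Phi(z)\|_2\le Cr_L.\tag{8}$$
In particular, $\Phi=\lim\mathbb EZ_L$ is Lipschitz and bounded below by a positive constant. The $Z_L$ are uniformly Lipschitz, so applying (8) on finite nets shows that $\sup_Q|Z_L-\Phi|\to0$ in probability. Taking logarithms proves (a).

### Step 3. The variance

Put $V=\mathcal B(\Phi^2)$. The operator $\mathcal B$ involves only point values and integrals along segments. Hence (5), (7) and (8) give
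$$\sup_{z\in Q}\|V_L(z)-V(z)\|_2\le Cr_L.\tag{9}$$

It remains to compute $V$, which is an application of the product rule. Since $\Phi$ is Lipschitz, $u=-\beta_2\Phi_x-\beta_1\Phi_y$ is bounded, and $\mathcal A\Phi=0$ says that $I_{12}\Phi(z)=\int_{[0,z]}u$. So for every $y$ and almost every $x$,
$$\Phi_x(x,y)=\Phi_x(x,0)+\int_0^yu(x,t)\,dt.$$
We use the right side as our version of $\Phi_x$. It is Lipschitz in $y$, with derivative $u$. Therefore
$$I_{12}(\Phi^2)(z)=\int_0^x\big[2\Phi\Phi_x\big]_{(t,0)}^{(t,y)}\,dt=2\int_{[0,z]}(\Phi_x\Phi_y+\Phi u),$$
and so
$$V(z)=\int_{[0,z]}\Big((\beta_1+\beta_2)(\Phi_x\Phi_y+\Phi u)+2\beta_2^2\Phi\Phi_x+2\beta_1^2\Phi\Phi_y\Big)=\int_{[0,z]}D.\tag{10}$$
The increment of $V_L$ over any rectangle is nonnegative. By (9) the same holds for $V$, so $D\ge0$ almost everywhere.

### Step 4. The Gaussian limit

The boundary values are deterministic, so $U_L\in C_0$. Subtracting from (4) its expectation gives
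$$\mathcal AU_L=\sqrt L\,M_L+O(L^{-1/2}).\tag{11}$$
Let $\mu=\sum_k\theta_k\mu_{z_k}$. By (3) and (11), $\sum_k\theta_kU_L(z_k)=X+O(L^{-1/2})$, where
$$X=\sqrt L\int M_L\,d\mu=\sum_s\sqrt L\,w_s\xi_s,\qquad w_s=\mu\{z:s\in\Lambda(z)\}.$$
The weights $w_s$ are deterministic and bounded. So $X$ is a sum of martingale differences of size $O(L^{-1/2})$. Since $\Lambda(z)\cap\Lambda(z')=\Lambda(z\wedge z')$,
$$\langle X\rangle=\iint V_L(z\wedge z')\,\mu(dz)\,\mu(dz').$$
By (7) and (9), we have $\langle X\rangle\le C$ and $\|\langle X\rangle-v\|_2\le Cr_L$, where
$$v=\iint V(z\wedge z')\,\mu(dz)\,\mu(dz').$$

By (10), $v$ is the variance of the centered Gaussian variable $\int B\,d\mu$. By (3), this variable equals $\sum_k\theta_k\phi(z_k)$. Lemma 3 now gives (2). Convergence of Laplace transforms on all of $\mathbb R^n$ implies convergence in distribution, so (b) follows.

This completes the proof of the theorems of Borodin–Gorin and Shen–Tsai. The last step is needed only for (c).

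### Step 5. Tightness

We use Kolmogorov's criterion [K, Corollary 16.9]: continuous random fields $Y_L$ on $Q$ with $Y_L(0)=0$ are tight in $C(Q)$ if
$$\mathbb E|Y_L(z)-Y_L(z')|^6\le C|z-z'|^3.$$
Take $Y_L=\mathcal AU_L$ and $d=|z-z'|$. If $d\le1/L$, the bound holds because $Y_L$ is $C\sqrt L$-Lipschitz.

If $d>1/L$, then $X=\sqrt{L/d}\,(M_L(z)-M_L(z'))$ is a sum of at most $CL^2d$ terms $\pm\sqrt{L/d}\,\xi_s$. By (6), these terms and $\langle X\rangle$ are bounded by $C$. Lemma 3, applied to $\pm X$ with $v=0$, gives $\mathbb Ee^{|X|}\le C$. By (11),
$$|Y_L(z)-Y_L(z')|\le\sqrt d\,(|X|+C),$$
so the bound holds again.

Thus $Y_L$ is tight. By Lemma 2, so is $U_L=\mathcal A^{-1}Y_L$. Together with (b), this proves (c). ∎

## 5. A by-product: the low density limit

The relations (4) and (5) also give [BG, Theorem 7.1], which is the case $N=L^{1-\delta}$ of the following statement.

**Proposition.** *Let $N\to\infty$ with $N/L\to0$, and suppose that $h_L(z)=H(Lz)/N$ converges uniformly on the axes in $Q$. Let $h$ solve $\mathcal Ah=0$ with the limiting boundary values. Then $\mathbb Eh_L\to h$ uniformly, and*
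$$\frac{H(Lz)-\mathbb EH(Lz)}{\sqrt N}\longrightarrow\int B\,d\mu_z$$
*in finite-dimensional distributions. Here $B$ is the centered Gaussian field with covariance $(\beta_1I_2h-\beta_2I_1h)(z\wedge z')$, and the integral is taken in mean square.*

For Lipschitz $h$, the limit is the solution of (1) with $D=\beta_1h_y-\beta_2h_x$.

*Proof.* By monotonicity, $|H|\le CN$ on $LQ$. The number of vertices entered by a path is therefore at most $\sum_s(\nabla_2H-\nabla_1H)(s)\le CLN$. At all other vertices $\xi_s=\zeta_s=0$. So (7) improves to
$$V_L\le CN/L,\qquad \|M_L(z)\|_2+\|R_L(z)\|_2\le C\sqrt N/L.$$

For $m=1,2$ we have $Z_L^m=1+m\gamma\frac NL\big(h_L+O(N/L)\big)$, and both $\mathcal A$ and $\mathcal B$ annihilate constants. Hence (4) gives $\sup_z\|\mathcal Ah_L(z)\|_2\to0$, and (3) gives $\sup_z\|h_L(z)-h(z)\|_2\to0$. Then (5) gives, in the same norm,
$$\frac{L}{\gamma^2N}V_L\longrightarrow\frac2\gamma\,\mathcal Bh=\beta_1I_2h-\beta_2I_1h.$$
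The equality holds because $2\mathcal B=(\beta_1+\beta_2)\mathcal A+\gamma(\beta_1I_2-\beta_2I_1)$.

Now apply Step 4 with $L/(\gamma\sqrt N)$ in place of $\sqrt L$. The martingale differences and the error term are $O(N^{-1/2})$. So $\frac L{\gamma\sqrt N}(Z_L-\mathbb EZ_L)$ has the stated limit, and $\operatorname{Var}Z_L(z)\le CN/L^2$.

Finally, $H(Lz)=\frac L\gamma\log Z_L(z)$. Expanding the logarithm at $\mathbb EZ_L(z)$ gives
$$\frac{H(Lz)-\mathbb EH(Lz)}{\sqrt N}=\frac L{\gamma\sqrt N}\cdot\frac{Z_L(z)-\mathbb EZ_L(z)}{\mathbb EZ_L(z)}+e_L,\qquad \mathbb E|e_L|\le C\frac{\sqrt N}L.$$
Since $\mathbb EZ_L(z)\to1$, the proposition follows. ∎

The contour integral formulas of [BG, Section 2], for the dynamic model with domain wall boundary conditions, are a separate result and are not treated here.
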